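\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\D}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\sgn}{{\rm sgn\,}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{{\cal M}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\title{Geometrically induced spectrum in leaky networks:
the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We consider the Laplacian in $L^2(\R^2)$ with an attractive
$\delta$ interaction on a connected network of finitely many curves, some
of them infinite, each with its own coupling constant. A minimal-cut
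condition decides whether such a network is forced to bind. When it holds,
we find the optimal upper bound on the ground-state energy over all shapes,
and all the cases of equality. The Exner--Ichinose theorem on bent wires is
the simplest borderline case, and we obtain it without smoothness or a rate
of straightening. If all couplings equal $\alpha$, three infinite ends
force the spectrum down to $-\alpha^2/3$.}
\end{quote}


\section{Introduction}

This paper is concerned with the operator
$-\Delta-\sum_e\alpha_e\,\delta(x-\Gamma_e)$ in $L^2(\R^2)$, where
$\alpha_e>0$ and the curves $\Gamma_e$ are the edges of a connected
network. Some of the edges, called leads, run to infinity. We want to know
how much binding the network must produce whatever its shape.

Our starting point is the theorem of Exner and Ichinose
\cite[Thm.~5.2]{EI}. It says that a single infinite wire with coupling
$\alpha$ has an eigenvalue below $-\frac14\alpha^2$ unless it is a straight
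line. The wire is assumed to be piecewise $C^1$, to have chords comparable
with arcs, and to straighten at a power rate. The effect has since been
studied for weak bends \cite{EK}, for channels of positive width
\cite{KKK,EV}, and for perturbed periodic curves \cite{Ex2}; see also the
review \cite{Ex1}.

Less is known when the wires branch. A network binds if it contains a bent
infinite wire of the largest coupling, by monotonicity \cite{EN,Ex1}. This
argument does not give the optimal binding energy, and it fails if one lead
is stronger than all the others. The sharp results we know of concern stars
with $N$ {\em straight} arms of {\em equal} coupling. Their lowest
eigenvalue was studied variationally in \cite{BEW,Pa}, and Exner and
Lotoreichik \cite{EL} proved that it is largest for the regular star. For
infinite arms the maximum is $-\alpha^2/(4\sin^2\frac\pi N)$, the ground
state of a Robin problem in a sector \cite{LP}.

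Here we solve the problem for arbitrary finite networks, arbitrary
couplings, and curved edges. Fix an energy $-\kappa^2$, not above the
thresholds of the leads, and give each edge the capacity
$\arcsin(\alpha_e/2\kappa)$. Suppose that some vertex cannot be separated
from infinity by cutting edges of total capacity less than $\pi$. Our main
result, Theorem~\ref{main}, shows that there is then spectrum strictly
below $-\kappa^2$, unless the network is one of an explicit family of
straight trees dual to polygons inscribed in a circle of radius $\kappa$.
Theorem~\ref{optimal} shows that the resulting bound is optimal for every
graph and every choice of couplings. It also shows that bending need not
bind if the cut condition fails at the threshold.

A single wire at $\kappa=\frac12\alpha$ has the cut
$\frac\pi2+\frac\pi2$, and the exceptional tree is the line, so we recover
the theorem of \cite{EI} under weaker hypotheses. For stars with infinite
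arms we extend \cite{EL} to curved arms and unequal couplings. For
instance, three leads meeting at a point bind in every asymptotically
straight position exactly when their couplings are the sides of an acute
triangle. The highest possible ground-state energy is then minus the square
of its circumradius.

The proofs in \cite{EI,EL} compare Birman--Schwinger kernels. This is hard
to do for a curved junction, where some distances grow while others shrink.
We use instead the trial function $\e^{-\kappa\rho}$, where $\rho$ is the
arrival time of a signal which travels faster along the wires than in the
plane. Trial functions built from the distance to a curve go back to
\cite{PW} and were used for leaky wires in \cite{KKK}. Our estimate of the
region reached by the signal is a variable-radius version of the tube
inequality of Hotelling and Naiman \cite{Ho,Na}. The new point is that for
the right speeds the energy is bounded by an average of cut capacities.


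\section{Measure-perturbed Laplacians} \label{prelim}

We first collect the facts about singular interactions that we need; the
general theory is in \cite{BEKS}. We write $\|\cdot\|$ and $\|\cdot\|_1$
for the norms of $L^2(\R^2)$ and $W_{1,2}(\R^2)$, and $B(x,r)$ for an open
disc. Let $\MM_C$ be the set of positive Radon measures such that
$m(B(x,r))\le Cr$ for all $x\in\R^2$ and $0<r\le1$.

\begin{proposition} \label{trace}
(i) There is a $C_1$, depending only on $C$, such that
\begin{equation} \label{tr}
\int|u|^2\,\D m\le C_1\left(\delta\|\nabla u\|^2+\delta^{-1}\|u\|^2\right)
\end{equation}
for $m\in\MM_C$, $0<\delta\le1$, and $u\in W_{1,2}(\R^2)$. \\[1mm]
(ii) Let $m_n,m\in\MM_C$ with $m_n\to m$ vaguely, and let $B$ be a disc.
Then there are $\epsilon_n\to0$ such that
$\left|\int\bar uv\,\D(m_n-m)\right|\le\epsilon_n\|u\|_1\|v\|_1$ whenever
$u$ is supported in $B$.
\end{proposition}
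{\sl Proof:} The kernel of $(-\Delta+\delta^{-2})^{-1}$ is
$\frac1{2\pi}K_0(|x-y|/\delta)$, and its integral against $\D m(y)$ is at
most $C_1\delta$. By the Schur test it defines an operator of norm at most
$C_1\delta$ on $L^2(m)$. By duality this is (\ref{tr}) for smooth $u$, and
the trace extends to $W_{1,2}$ by density.

Let $u_\delta$ be the mollification of $u$ at the scale $\delta$. Applying
(\ref{tr}) to $u-u_\delta$, we see that its norm in $L^2(m)$ and in
$L^2(m_n)$ is at most a constant times $\delta^{1/2}\|u\|_1$. Hence it is
enough to prove (ii) with $\bar u_\delta v_\delta$ under the integral and
$\delta$ fixed. For $\|u\|_1,\|v\|_1\le1$ these products are uniformly
bounded, equicontinuous, and supported in a fixed disc, so the vague
convergence is uniform on them. \quad\QED\vspace{3mm}

It follows that the form
$$ Q_\kappa[u]:=\|\nabla u\|^2+\kappa^2\|u\|^2-\int|u|^2\,\D m $$
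is closed and bounded from below on $W_{1,2}(\R^2)$, with $C_0^\infty$ as a
core, and that
\begin{equation} \label{coerc}
\|u\|_1^2\le2Q_\kappa[u]+C_2\|u\|^2 .
\end{equation}
It is the form of $H_m+\kappa^2$, where $H_m$ is the self-adjoint operator
$-\Delta-m$. For lower bounds we use the classical vector-field method.

\begin{proposition} \label{field}
Let $p$ be a bounded real vector field and $W$ a bounded real function such
that $\dv p-m+\kappa^2-|p|^2\ge W$ in the sense of distributions. Then
$$ Q_\kappa[u]\ge\int\left(|\nabla u+pu|^2+W|u|^2\right)\D x . $$
\end{proposition}
{\sl Proof:} For $u\in C_0^\infty$ expand the square and use
$\int p\cdot\nabla|u|^2\,\D x=-\langle\dv p,|u|^2\rangle$. The general case
follows by density. \quad\QED


\section{Setting of the problem} \label{formul}

Let $G$ be a finite connected graph with vertex set $V$. Besides ordinary
edges, which may be multiple or loops, it has $N\ge1$ {\em leads}, that is,
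half-lines attached at one vertex. Each edge $e$, the leads included,
carries a constant $\alpha_e>0$.

A {\em realization} $\Gamma$ of $G$ is a continuous injective map
$\gamma:G\to\R^2$ under which the ordinary edges are rectifiable and the
leads are locally rectifiable and of infinite length. We parametrize all
edges by arc length and put
$$ m(M):=\sum_e\alpha_e\,\ell_1(M\cap\gamma(e)) , $$
where $\ell_1$ is the length. As a part of the definition we require
$m\in\MM_C$ for some $C$, so that $H_\Gamma:=H_m$ is defined. This forces
every lead to tend to infinity, since otherwise it would have infinite
length in some disc. We always suppose that $G$ has a realization. The
lengths of the ordinary edges are not prescribed.

We call $\Gamma$ {\em asymptotically straight} if
\begin{description}
\item{\em (s1)} $|\gamma(y)-\gamma(y')|\to\infty$ whenever the distance of
$y$ and $y'$ along the network tends to infinity;
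\item{\em (s2)} on each lead, $|\gamma(s+\ell)-\gamma(s)|\to\ell$ as
$s\to\infty$, for every $\ell>0$.
\end{description}
These conditions will serve only to locate the essential spectrum.

Next we introduce the quantities which depend on $G$ and the couplings
alone. Put
$$ \kappa_0:=\tfrac12\max\{\alpha_e:\ e\mbox{ is a lead}\} . $$
For $S\subset V$ let $\partial S$ be the set of edges with exactly one end
in $S$; it includes the leads attached to $S$. For $\kappa\ge\kappa_0$
define the capacities
$$ \beta_e(\kappa):=\begin{cases}
\arcsin(\alpha_e/2\kappa) & \mbox{if }\alpha_e\le2\kappa,\\
+\infty & \mbox{if }\alpha_e>2\kappa,\end{cases}
\qquad c_\kappa(S):=\sum_{e\in\partial S}\beta_e(\kappa), $$
and set
\begin{equation} \label{Theta}
\Theta(\kappa):=\max_{v\in V}\ \min_{S\ni v}\ c_\kappa(S) .
\end{equation}
The choice $S=V$ shows that $\Theta$ is finite and tends to zero at
infinity. It is right-continuous, and it is strictly decreasing because
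$\partial S\ne\emptyset$ for $S\ne\emptyset$. We call $S$ connected if the
subgraph it spans is connected.

\begin{lemma} \label{partition}
(i) For any $\kappa\ge\kappa_0$ there is a partition of $V$ into connected
sets $S$ with $c_\kappa(S)\le\Theta(\kappa)$, such that each vertex outside
$S$ is joined to a lead by a path avoiding $S$. \\[1mm]
(ii) If $\Theta(\kappa_0)\ge\pi$, there is a unique $\kappa_*\ge\kappa_0$
with
\begin{equation} \label{root}
\Theta(\kappa_*)=\pi .
\end{equation}
\end{lemma}
{\sl Proof:} By (\ref{Theta}), $V$ is covered by sets of capacity at most
$\Theta(\kappa)$. Take such a cover with the least $\sum|S|$. We use the
standard uncrossing inequality, which is checked edge by edge,
$$ c_\kappa(A\setminus B)+c_\kappa(B\setminus A)
\le c_\kappa(A)+c_\kappa(B) . $$
If two members $A,B$ intersected, we could replace $A$ by $A\setminus B$ or
$B$ by $B\setminus A$. Hence the cover is a partition. Splitting its
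members into connected components does not increase the capacities.

Among the partitions into connected sets of capacity at most
$\Theta(\kappa)$, take one with the fewest members. Let $S$ be a member,
and suppose that after its removal some component $T$ carries no lead. Then
$T$ is a union of members, $S\cup T$ is connected, and
$\partial(S\cup T)\subset\partial S$. This contradicts minimality and
proves (i).

For (ii) let $\kappa_*$ be the least $\kappa\ge\kappa_0$ with
$\Theta(\kappa)\le\pi$, and suppose that $\Theta(\kappa_*)<\pi$. Then
$\kappa_*>\kappa_0$. In the partition for $\kappa_*$ each $\partial S$
contains at most one edge with $\alpha_e=2\kappa_*$, and this edge is not a
lead. Merge the two members which it joins. The union has capacity less
than $\pi+\pi-2\cdot\frac\pi2=\pi$, and there is no such edge in its
boundary. Thus $V$ is covered by sets whose capacities are less than $\pi$
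and continuous at $\kappa_*$. Then $\Theta<\pi$ also slightly to the left
of $\kappa_*$, a contradiction. \quad\QED


\section{Networks of least binding} \label{least}

Before turning to the existence of bound states, we describe the networks
which bind as little as possible. Borrowing a word from algebraic geometry,
we call $\Gamma$ {\em tropical of radius} $\kappa$ if $m=\Delta h$, where
\begin{equation} \label{trop}
h(x)=\max_{1\le j\le n}\,(p_j\cdot x+a_j),\qquad |p_j|=\kappa,\quad
a_j\in\R,
\end{equation}
and $h$ is bounded from below.

The $p_j$ are the vertices of a convex polygon $P$ inscribed in the circle
of radius $\kappa$, and $h$ is bounded from below exactly when $P$ contains
the centre. The measure $\Delta h$ lives on the set where the maximum is
attained at least twice. Where the $i$th and $j$th terms meet, this set is
perpendicular to $p_i-p_j$ and the coupling is $|p_i-p_j|$. Its half-lines
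point along the outer normals to the sides of $P$, and its bounded segments
correspond to diagonals. If all $a_j$ vanish we get a star, and if $P$ is a
diameter we get a straight line with the coupling $2\kappa$.
Proposition~\ref{field} with $p=\nabla h$ and $W=0$ shows that
\begin{equation} \label{troplow}
H_\Gamma\ge-\kappa^2\quad\mbox{if $\Gamma$ is tropical of radius }\kappa .
\end{equation}

Most graphs have no tropical realization. Nevertheless, the following holds
for all of them; the proof is postponed to the appendix.

\begin{theorem} \label{optimal}
(i) Let $\kappa\ge\kappa_0$ and $\Theta(\kappa)\le\pi$. For every
$\epsilon>0$ there is a piecewise smooth, asymptotically straight
realization with $H_\Gamma\ge-\kappa^2-\epsilon$. \\[1mm]
(ii) Let $\Theta(\kappa_0)<\pi$. Then there are a piecewise smooth,
asymptotically straight realization and a $c>0$ such that
$$ H_\Gamma\ge-\kappa_0^2+\frac c{1+|x|^2} . $$
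Such an inequality persists under all sufficiently $C^1$-small deformations
of the plane supported in a given disc.
\end{theorem}


\section{Geometrically induced discrete spectrum} \label{bound}

For a straight line with the coupling $\alpha$, separation of variables
gives the spectrum $[-\frac14\alpha^2,\infty)$. We first check that the
essential spectrum of a network is that of its strongest lead.

\begin{proposition} \label{essent}
If $\Gamma$ is asymptotically straight, then
$\sigma_{ess}(H_\Gamma)=[-\kappa_0^2,\infty)$.
\end{proposition}
{\sl Proof:} Let $|x_n|\to\infty$. If $\dist(x_n,\Gamma)\to\infty$, the
translates $m(\cdot+x_n)$ tend vaguely to zero. Otherwise, along a
subsequence, there are points $s_n\to\infty$ on one lead $e$ such that
$\gamma(s_n+\cdot)-x_n$ converges locally uniformly. By {\em (s2)} the
limit is a straight line with unit speed. By {\em (s1)} the part of the
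network in $B(x_n,R)$ lies within a bounded arc distance of $s_n$. Hence
the translates tend vaguely to $\alpha_e$ times the length on that line.

The form $Q_{\kappa_0}$ of each of these limits is nonnegative. Fix
$R,\epsilon>0$. By Proposition~\ref{trace}(ii) and (\ref{coerc}), we have
$Q_{\kappa_0}[u]\ge-\epsilon\|u\|^2$ for $u$ supported in any sufficiently
distant disc of radius $R$. The IMS localization formula then gives
$$ Q_{\kappa_0}[u]\ge-(\epsilon+C_3R^{-2})\|u\|^2-C_2\|u\|^2_{L^2(K)} $$
for all $u$, with a compact set $K$ and an absolute constant $C_3$. The
last term is a compact form on $W_{1,2}$, so
$\inf\sigma_{ess}(H_\Gamma)\ge-\kappa_0^2$.

Conversely, take the $x_n$ on a strongest lead, and let $H_\infty$ be the
operator of the limiting line. For $\lambda\ge-\kappa_0^2$ and $\epsilon>0$
there is a $\phi\in C_0^\infty$ with $\|\phi\|=1$ such that
$(H_\infty-\lambda)\phi$ has norm less than $\epsilon$ in the dual of
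$W_{1,2}$. By Proposition~\ref{trace}(ii) the same is true of
$(H_\Gamma-\lambda)\phi(\cdot-x_n)$ for large $n$. Thus
$\lambda\in\sigma(H_\Gamma)$. \quad\QED\vspace{3mm}

We come to the main result.

\begin{theorem} \label{main}
Suppose that $\Theta(\kappa_0)\ge\pi$, and let $\kappa_*$ be given by
(\ref{root}). Then every realization $\Gamma$ of $G$ satisfies
\begin{equation} \label{mainineq}
\inf\sigma(H_\Gamma)\le-\kappa_*^2 ,
\end{equation}
with equality if and only if $\Gamma$ is tropical of radius $\kappa_*$. If
$\Gamma$ is asymptotically straight, $\inf\sigma(H_\Gamma)$ is an isolated
eigenvalue below $-\kappa_0^2$, except when $\Theta(\kappa_0)=\pi$ and
$\Gamma$ is tropical of radius $\kappa_0$.
\end{theorem}
By Theorem~\ref{optimal}, the constant in (\ref{mainineq}) cannot be
improved for any $G$, and the hypothesis $\Theta(\kappa_0)\ge\pi$ cannot be
weakened.\vspace{2mm}

\noindent{\sl Proof:} Write $\kappa=\kappa_*$, and choose a vertex $o$ at
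which the maximum in (\ref{Theta}) is attained, so that
\begin{equation} \label{cut}
c_\kappa(S)\ge\pi\quad\mbox{whenever }o\in S .
\end{equation}
Given $0<\epsilon<1$, put $b_e:=\min\{\beta_e(\kappa),\frac\pi2\}$ on
ordinary edges and $b_e:=\min\{\beta_e(\kappa),\frac\pi2-\epsilon\}$ on
leads. In all cases
\begin{equation} \label{sine}
2\kappa\sin b_e\le\alpha_e .
\end{equation}
Let $\tau(y)$ be the distance from $o$ to $y\in G$ when the arc length on
each edge $e$ is multiplied by $\cos b_e$. This factor may vanish on
ordinary edges, but it is positive on the leads. Define
\begin{equation} \label{trial}
\rho_\epsilon(x):=\inf_{y\in G}\big(\tau(y)+|x-\gamma(y)|\big),\qquad
u_\epsilon:=\e^{-\kappa\rho_\epsilon} .
\end{equation}
The function $\rho_\epsilon$ is nonnegative and $1$-Lipschitz. We begin by
estimating the area of its sublevel sets.

\begin{lemma} \label{area}
Put $\Lambda_e:=\sin b_e-b_e\cos b_e$. Then for every $r>0$
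$$ |\{\rho_\epsilon<r\}|\le\pi r^2
+\sum_e2\Lambda_e\int_e(r-\tau)_+\,\D s . $$
\end{lemma}
{\sl Proof:} The set in question is the union of the discs
$B_y:=B(\gamma(y),R(y))$, where $R:=(r-\tau)_+$. The disc $B_o$ has area
$\pi r^2$. Take a spanning tree of shortest paths from $o$ and list its
edges outwards from the root. Then list the leads and the remaining edges,
cutting each of the latter in two at a point where $\tau$ is largest. This
divides $G$ into arcs, each starting at $o$ or at a point of an earlier
arc, along which $\tau$ grows with the constant slope $\cos b_e$. It
suffices to show that one such arc adds at most
$2\Lambda_e\int R\,\D s$ to the area of its initial disc.

Consider two points $s$ and $s+\delta$ of the arc with
$R':=R(s+\delta)>0$. Then $R(s)=R'+\delta\cos b_e$. Use polar coordinates
$(t,\theta)$ about $\gamma(s)$, with $\theta$ measured from the vector
$\gamma(s+\delta)-\gamma(s)$, whose length is at most $\delta$. Projecting
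on the direction $\theta$, we see that a point of $B_{s+\delta}$ satisfies
$t<R'+\delta(\cos\theta)_+$. A point outside $B_s$ satisfies
$t\ge R'+\delta\cos b_e$. Therefore
$$ |B_{s+\delta}\setminus B_s|\le(R'+\delta)\,\delta
\int_{-\pi}^{\pi}(\cos\theta-\cos b_e)_+\,\D\theta
=2\Lambda_e(R'+\delta)\,\delta . $$
Sum this over the multiples of $\delta=2^{-k}$ and let $k\to\infty$. The
discs are open and vary continuously, so the finite unions increase to the
union over the whole arc. The sums tend to $2\Lambda_e\int R\,\D s$,
because $R$ is continuous and has bounded support. \quad\QED\vspace{2mm}

The next step brings in the cuts.

\begin{lemma} \label{energy}
$u_\epsilon\in W_{1,2}(\R^2)$ and $Q_\kappa[u_\epsilon]\le N\epsilon$.
\end{lemma}
{\sl Proof:} Put $w:=\e^{-2\kappa\tau}$, an integrable function on $G$. By
Lemma~\ref{area},
$$ \|u_\epsilon\|^2=\int_0^\infty2\kappa\,\e^{-2\kappa r}\,
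|\{\rho_\epsilon<r\}|\,\D r
\le\frac\pi{2\kappa^2}+\frac1\kappa\sum_e\Lambda_e\int_ew\,\D s . $$
Moreover, $|\nabla u_\epsilon|\le\kappa u_\epsilon$ and
$u_\epsilon(\gamma(y))^2\ge w(y)$. Using (\ref{sine}) and
$|w'|=2\kappa w\cos b_e$, we obtain
\begin{equation} \label{Qest}
Q_\kappa[u_\epsilon]\le\pi+\sum_e(2\kappa\Lambda_e-\alpha_e)\int_ew\,\D s
\le\pi-\sum_eb_e\int_e|w'|\,\D s .
\end{equation}
For $0<t<1$ the set $S_t:=\{v\in V:\ w(v)>t\}$ contains $o$. If
$e\in\partial S_t$, then $w$ takes the value $t$ on $e$; on a lead this is
because $w$ tends to zero. Hence $\int_e|w'|\,\D s$ is at least the measure
of $\{t:\ e\in\partial S_t\}$.

An edge of infinite capacity is an ordinary edge on which $w$ is constant,
so it never belongs to $\partial S_t$. On the other ordinary edges
$b_e=\beta_e$, and on the leads $b_e\ge\beta_e-\epsilon$. By (\ref{cut}),
$$ \sum_eb_e\int_e|w'|\,\D s\ge\int_0^1\big(c_\kappa(S_t)-N\epsilon\big)
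\,\D t\ge\pi-N\epsilon , $$
and (\ref{Qest}) gives the claim. \quad\QED\vspace{2mm}

It remains to identify the networks for which these trial functions cannot
be improved.

\begin{lemma} \label{rigid}
If $Q_\kappa\ge0$, then $\Gamma$ is tropical of radius $\kappa$.
\end{lemma}
{\sl Proof:} As $\epsilon\downarrow0$, the functions $\rho_\epsilon$
decrease, locally uniformly, to the function $\rho_0\ge0$ given by
(\ref{trial}) with $\epsilon=0$. Put $h:=\kappa\rho_0$ and $u:=\e^{-h}$.
The Schwarz inequality for the nonnegative form $Q_\kappa$ gives
$|Q_\kappa(\phi,u_\epsilon)|^2\le N\epsilon\,Q_\kappa[\phi]$. The gradients
of $u_\epsilon$ are uniformly bounded, hence converge weakly on bounded
sets, and in the limit
\begin{equation} \label{weak}
\int\left(\nabla u\cdot\nabla\phi+\kappa^2u\phi\right)\D x
=\int u\phi\,\D m
\end{equation}
for every Lipschitz function $\phi$ of compact support.

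The infimum defining $\rho_0(x)$ is attained, since the leads tend to
infinity. If $x\notin\Gamma$, then $\rho_0$ decreases at unit rate along
the segment from $x$ to a minimizing point. Thus $|\nabla h|=\kappa$ almost
everywhere. Replacing $\phi$ by $\phi/u$ in (\ref{weak}), we find that
$$ \Delta h=m . $$
On each component of $\R^2\setminus\Gamma$ the function
$\partial_1h-i\partial_2h$ is therefore holomorphic and of constant
modulus. So $h$ is affine there, with a gradient of length $\kappa$.

A finite graph embedded in the sphere has finitely many faces, so only
finitely many distinct affine functions $h_1,\dots,h_n$ occur. The faces
are dense in the plane, so at every point $h$ equals one of the $h_j$. By
continuity, $h$ is affine on each cell cut out by the lines $\{h_i=h_j\}$.
The inequality $\Delta h\ge0$ says that $h$ is convex across the sides of
the cells. It is thus convex on every line which misses their corners, and
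by continuity on the whole plane. A convex function which equals $h_j$ on
an open set is everywhere at least $h_j$. Hence $h=\max_jh_j$, which is
(\ref{trop}). \quad\QED\vspace{2mm}

\noindent{\sl Proof of Theorem~\ref{main}, concluded:} We have
$\rho_\epsilon(x)\le|x-\gamma(o)|$, so $\|u_\epsilon\|^2\ge\pi/2\kappa^2$.
Letting $\epsilon\to0$ in Lemma~\ref{energy} proves (\ref{mainineq}). If
equality holds, then $Q_\kappa\ge0$ and Lemma~\ref{rigid} applies. The
converse is (\ref{troplow}). Finally, $\kappa_*>\kappa_0$ unless
$\Theta(\kappa_0)=\pi$, so the last assertion follows from
Proposition~\ref{essent}. \quad\QED\vspace{3mm}

Let us spell out three special cases. If $G$ is one vertex with two leads
of coupling $\alpha$, then $\Theta(\frac12\alpha)=\pi$. A tropical
realization has just two faces, so it is a line.

\begin{corollary} \label{wire}
Let $\Gamma$ be a single wire with the coupling $\alpha$, infinite in both
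directions. If it is not a straight line, then
$\inf\sigma(H_\Gamma)<-\frac14\alpha^2$. Under {\em (s1)} and {\em (s2)}
this infimum is an isolated eigenvalue.
\end{corollary}

If $G$ has one vertex, there is only one cut. In a tropical star the side
of $P$ of length $\alpha_j$ subtends the angle $2\beta_j$ at the centre,
which determines the directions of the leads.

\begin{corollary} \label{star}
Let $\Gamma$ consist of $N\ge2$ curves from one point to infinity, with
couplings $\alpha_1\ge\dots\ge\alpha_N$ such that
$\sum_j\arcsin(\alpha_j/\alpha_1)\ge\pi$. Then
$\inf\sigma(H_\Gamma)\le-\kappa_*^2$, where $\kappa_*$ is the circumradius
of a convex cyclic polygon with the sides $\alpha_1,\dots,\alpha_N$.
Equality holds exactly when the curves are half-lines and the angle between
any two consecutive ones, $i$ and $j$, is
$\beta_i(\kappa_*)+\beta_j(\kappa_*)$.
\end{corollary}
For $N=3$ the sign of $\Theta(\kappa_0)-\pi$ is that of
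$\alpha_2^2+\alpha_3^2-\alpha_1^2$. If it is positive, every asymptotically
straight junction binds. If it is zero, all of them bind except for one
shape, as for a single wire. If it is negative,
Theorem~\ref{optimal}(ii) applies.

Suppose finally that all couplings equal $\alpha$. Let $n$ be the largest
number of edge-disjoint paths from one vertex to infinity. By Menger's
theorem, $\Theta(\kappa)=n\arcsin(\alpha/2\kappa)$. The polygon of a
tropical realization is now regular, and none of its diagonals has length
$\alpha$. Note also that a connected graph with three leads contains an
infinite tripod.

\begin{corollary} \label{equal}
If all couplings equal $\alpha$ and $n\ge2$, then
$$ \sup_\Gamma\ \inf\sigma(H_\Gamma)=-\frac{\alpha^2}{4\sin^2(\pi/n)} , $$
and the supremum is attained only if $\Gamma$ is, as a set, the regular
star with $n$ arms. In particular, every connected network with at least
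three leads satisfies $\inf\sigma(H_\Gamma)\le-\frac13\alpha^2$, with
equality only for three half-lines meeting at $120^\circ$.
\end{corollary}

\begin{remark} \label{compar}
{\rm Let us compare Corollary~\ref{wire} with \cite[Thm.~5.2]{EI}. The
assumption (a1) made there, $|\gamma(s)-\gamma(s')|\ge c|s-s'|$, implies
both $m\in\MM_C$ and {\em (s1)}. The assumption (a2), with any positive
exponent, implies {\em (s2)}. For a $C^2$ curve, {\em (s2)} holds as soon
as the curvature tends to zero, however slowly. Condition {\em (s1)} allows
the two ends to have the same limiting direction, as for a parabola. It
excludes parallel ends at a finite distance, where tunneling lowers the
essential spectrum. For channels of positive width a bound state may then
be absent \cite{ES}.}
\end{remark}


\setcounter{section}{1}\setcounter{equation}{0}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
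\section*{Appendix}

We prove Theorem~\ref{optimal}. The plan is to shrink each member of the
partition from Lemma~\ref{partition} almost to a point, and to move these
points far apart. Let $\kappa\ge\kappa_0$ and $\Theta(\kappa)\le\pi$.
\vspace{2mm}

\noindent{\sl The contracted graph.} Since $G$ has a realization, it has a
polygonal one whose leads end in radial half-lines of distinct directions.
For a member $S$ of the partition, let $K_S$ be the subgraph spanned by $S$
together with the bounded components of its complement. No vertex outside
$S$ lies in $K_S$, because each is joined to infinity by a path avoiding
$S$. The sets $K_S$ therefore have disjoint neighbourhoods, homeomorphic to
discs, which meet the rest of the network only in initial pieces of the
edges of $\partial S$. Collapsing them, we get a realization of a graph
$\hat G$ without loops. Its vertices are the members $S$, and the edges at
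$S$ are those of $\partial S$. They all have $\alpha_e\le2\kappa$.

Since $c_\kappa(S)\le\pi$, we can choose unit vectors $d_e$,
$e\in\partial S$, in the cyclic order of the edges, so that the open
sectors of half-angle $\beta_e$ about them are disjoint. Redraw $\hat G$ so
that its edges are smooth, the leads still end in radial half-lines, and
near each vertex the edges are segments in the directions $d_e$. Call this
realization $\hat\Gamma_1$. Let $\hat\Gamma_L$ be its dilation by the
factor $L$, with the same couplings, and let $\hat m_L$ be its measure.

We recover a realization of $G$ from $\hat\Gamma_L$ by inserting a fixed
polygonal picture of each subgraph, scaled by a factor $\delta$, in a small
disc about the vertex. These realizations are asymptotically straight. As
$\delta\to0$ their measures stay in one class $\MM_C$, agree with
$\hat m_L$ outside a fixed disc, and tend vaguely to $\hat m_L$. By
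Proposition~\ref{trace}(ii), applied after a cut-off, their forms differ
from that of $\hat\Gamma_L$ by at most
\begin{equation} \label{local}
o(1)\int_B\left(|\nabla u|^2+|u|^2\right)\D x
\end{equation}
for a fixed disc $B$.\vspace{2mm}

\noindent{\sl Proof of (i).} Place the origin at a vertex $S$. In the
sector about $d_e$ put $h_S(x):=\kappa|x|\cos(\beta_e-\theta)$, where
$\theta\in[0,\beta_e)$ is the angle between $x$ and $d_e$. Outside the
sectors put $h_S(x):=\kappa|x|$. This function is affine on each half of a
sector and $C^1$ across the sides of the sectors. Its normal derivative
jumps by $2\kappa\sin\beta_e=\alpha_e$ across the half-line in the
direction $d_e$. Hence $p_S:=\nabla h_S$ satisfies $|p_S|=\kappa$, and
$\dv p_S\ge\hat m_1$ near the vertex.

Along an edge $e$ we use $p_e:=\frac12\alpha_e\nabla\dist(\cdot,e)$. Its
length is at most $\kappa$. Near $e$ and away from the vertices, its
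divergence is $\hat m_1$ plus a bounded function. Away from the network we
use the zero field. Glue these fields by a finite smooth partition of unity
which, far from the origin, depends only on the polar angle. We get a field
$p_1$ with $|p_1|\le\kappa$ and $\dv p_1\ge\hat m_1-C_4$. The field
$p_L(x):=p_1(x/L)$ then satisfies
\begin{equation} \label{pL}
|p_L|\le\kappa,\qquad\dv p_L\ge\hat m_L-C_4/L .
\end{equation}
By Proposition~\ref{field}, $H_{\hat\Gamma_L}\ge-\kappa^2-C_4/L$. Take $L$
large and then $\delta$ small. In view of (\ref{local}) and (\ref{coerc}),
this proves (i).\vspace{2mm}

\noindent{\sl Proof of (ii).} Now $\kappa=\kappa_0$ and $c_\kappa(S)<\pi$
for all members $S$. Call an edge of $\hat G$ critical if
$\alpha_e=2\kappa$. Such an edge has capacity $\frac\pi2$, so no two of
them share a vertex. We may therefore draw them straight: slide the end
vertices along the edge, dragging the other edges beside it, until a single
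segment or half-line is left.

Choose $\kappa'<\kappa$ so close to $\kappa$ that $2\kappa'$ exceeds all
noncritical couplings of $\hat G$, and that
$\sum_{e\in\partial S}\arcsin(\alpha_e'/2\kappa')<\pi$ for every $S$, where
$\alpha'_e:=\min\{\alpha_e,2\kappa'\}$. Carry out the above construction
with $\kappa'$ and $\alpha_e'$, keeping the critical edges straight. It
yields a network $\hat\Gamma_L$ and a field $p_L$ which satisfies
(\ref{pL}) for the primed data. From now on $\hat m_L$ denotes the measure
of this network with the original couplings.

Write a critical edge of $\hat\Gamma_L$ as $\{0\le x_1\le\ell,\ x_2=0\}$ in
suitable Cartesian coordinates, with $\ell=\infty$ for a lead, and put
$$ \Omega_e:=\{0<x_1<\ell,\ |x_2|<c_1(L+x_1)\} . $$
The sector of $e$ at an end vertex is a half-plane, in which
$h_S=\kappa'|x_2|$. So for a small $c_1>0$, independent of $L$, we have
$p_L=(0,\kappa'\sgn x_2)$ in $\Omega_e$. Moreover, $\Omega_e$ meets no
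other edge, and the mutual distances of these sets grow linearly with $L$.
Define
$$ a:=\frac1{2(L+x_1)},\qquad
\eta:=\min\Big\{\kappa-\kappa',\
\frac{a^2}{2\kappa}\big(\e^{\kappa|x_2|}-1\big)\Big\},\qquad
\zeta:=\big(1-\dist(\cdot,\Omega_e)\big)_+ . $$
Let $p$ be obtained by adding to $p_L$, for each critical edge, the field
$$ \big(-a\zeta,\ \ \chi_{\Omega_e}\,(\kappa-\kappa'-\eta)\,\sgn x_2\big), $$
where $\chi_{\Omega_e}$ is the indicator function. For large $L$ the second
component vanishes near the slanted sides of $\Omega_e$, and it is parallel
to the other sides. Hence the only singular part of the divergence of the
added field is $2(\kappa-\kappa')$ times the length on $e$. This restores
the original coupling.

It remains to bound the density of $\dv p-\hat m_L+\kappa^2-|p|^2$ from
below. Outside the sets $\Omega_e$ the added field and its divergence are
$O(1/L)$, so the density is at least $\kappa^2-\kappa'^2-O(1/L)$. In
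$\Omega_e$ we have $p=(-a,(\kappa-\eta)\sgn x_2)$, together with
$-\partial_1a=2a^2$, $|\partial_2\eta|\le\kappa\eta+\frac12a^2$, and
$0\le\eta\le\kappa$. The density there is
$$ 2a^2-|\partial_2\eta|-a^2+2\kappa\eta-\eta^2\ge\tfrac12a^2 . $$
Fix a large $L$. Proposition~\ref{field} gives, for the form of
$\hat\Gamma_L$ and some $c>0$,
\begin{equation} \label{hardy}
Q_{\kappa_0}[u]\ge\int\Big(|\nabla u+pu|^2+\frac{4c\,|u|^2}{1+|x|^2}\Big)
\D x .
\end{equation}
Since $p$ is bounded, the right-hand side controls
$\int_B(|\nabla u|^2+|u|^2)\,\D x$ for any fixed disc $B$. By
(\ref{local}), the realization of $G$ with a small $\delta$ satisfies
(\ref{hardy}) with the right-hand side halved. A $C^1$-small deformation in
a given disc changes the form by another term of the type (\ref{local}),
again by Proposition~\ref{trace}(ii), and this term is absorbed in the same
way. \quad\QED


\end{document}
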